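# A short proof of the classification of real fixed points of the smoothing transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsmeyer and Meiners proved that the real solutions of $X\overset{d}{=}C+\sum_jT_jX_j$, with weights $T_j\ge0$, are randomly shifted scale mixtures of strictly stable laws. We give a short direct proof. A first-moment estimate on the weighted tree bounds the characteristic function near zero, and the Choquet–Deny lemma then identifies it. The proof does not use the classification of non-negative solutions, random Lévy measures, or limit theorems for general branching processes. It also removes the extra moment assumption previously imposed at index $\alpha=1$.

## 1. Introduction

### 1.1 The theorem

Let $(C,T)=(C,T_1,T_2,\dots)$ be real random variables with $T_j\ge0$, such that almost surely only finitely many $T_j$ are positive. Label the positive ones $T_1,\dots,T_N$. Sums and products over $j$ run over $1\le j\le N$. We seek all laws on $\mathbb R$ satisfying

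$$X\overset{d}{=}C+\sum_jT_jX_j,\tag{1}$$

where the $X_j$ are independent copies of $X$, independent of $(C,T)$. Put $m(s)=\mathbb E\sum_jT_j^s$. As in [3], we assume throughout:

- **(A1)** There is no $r\ge1$ such that $T_1,\dots,T_N\in r^{\mathbb Z}$ almost surely.
- **(A2)** $\mathbb EN>1$.
- **(A3)** For some $\alpha>0$, we have $m(\alpha)=1<m(s)$ for all $s\in[0,\alpha)$.
- **(A4)** At least one of the following holds:
  - **(A4a)** $\mathbb E\sum_jT_j^\alpha\log T_j\in(-\infty,0)$ and $\mathbb E\big[(\sum_jT_j^\alpha)\log^+(\sum_jT_j^\alpha)\big]<\infty$;
  - **(A4b)** $m(\theta)<\infty$ for some $\theta\in[0,\alpha)$.

The equation

$$W\overset{d}{=}\sum_jT_j^\alpha W_j\tag{2}$$

then has a non-negative solution other than $0$; see (F1) below. Fix one, with finite mean if (A4a) holds, and let $\varphi$ be its Laplace transform. Its uniqueness up to scale will follow from the theorem.

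Attach independent copies $(C(v),T(v))$ of $(C,T)$ to the finite words $v$ over $\{1,2,\dots\}$. Set $L(\varnothing)=1$ and $L(vj)=L(v)T_j(v)$, and keep only the vertices with $L(v)>0$. Every generation $\{|v|=k\}$ of this tree is finite. Put

$$W_k^*=\sum_{|v|<k}L(v)C(v).$$

Its law is the $k$th iterate of the map defined by (1), started from $\delta_0$.

Let $\mathcal C_\alpha$ be the set of $c\in\mathbb C$ for which $e^{-ct^\alpha}$, $t\ge0$, is the restriction of a characteristic function. By the classical description of strictly stable laws [16, §§1.1–1.2],

$$\mathcal C_\alpha=\begin{cases}\{\sigma^\alpha(1-i\beta\tan\frac{\pi\alpha}2):\sigma\ge0,\ \beta\in[-1,1]\},&\alpha\in(0,2)\setminus\{1\},\\ \{\sigma-i\mu:\sigma\ge0,\ \mu\in\mathbb R\},&\alpha=1,\\ \{\sigma^2:\sigma\ge0\},&\alpha=2,\\ \{0\},&\alpha>2.\end{cases}\tag{3}$$

**Theorem.** *Assume (A1)–(A4). The limit*

$$W=\lim_{k\to\infty}\sum_{|v|=k}\big(1-\varphi(L(v)^\alpha)\big)$$

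*exists almost surely and has Laplace transform $\varphi$. Suppose that $W_k^*$ converges in probability to a finite limit $W^*$. Then the characteristic functions of the solutions of (1) are exactly those given by*

$$\chi(t)=\mathbb E\exp(itW^*-ct^\alpha W),\quad t\ge0,\qquad\text{with }c\in\mathcal C_\alpha.\tag{4}$$

*The sequence $W_k^*$ converges almost surely if $C=0$, and also under either of these conditions:*

- **(C1)** *$m(1)<\infty$, $\mathbb E|C|<\infty$, and $\sup_k\mathbb E|W_k^*|^p<\infty$ for some $p\ge1$;*
- **(C2)** *$m(s)<1$ and $\mathbb E|C|^s<\infty$ for some $s\in(0,1]$.*

Formula (4) is the characteristic function of $W^*+W^{1/\alpha}Y$, where $Y$ is independent of the tree and $\mathbb Ee^{itY}=e^{-ct^\alpha}$ for $t\ge0$. The case $C=0$ gives Theorems 2.1 and 2.2 of [3], which omit the trivial solution $c=0$. The cases (C1) and (C2) give Theorem 2.3 of [3].

### 1.2 Previous proofs

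Alsmeyer and Meiners [3] proved this classification, assuming for $\alpha=1$ also that

$$\mathbb E\sum_jT_j(\log^-T_j)^2<\infty.\tag{A5}$$

Their proof starts from Caliebe's representation of solutions as mixtures of infinitely divisible laws [7]. It identifies the random Lévy measure using the classification of monotone solutions of $f(t)=\mathbb E\prod_jf(tT_j)$ by Alsmeyer, Biggins and Meiners [1]. To identify the random drift, it classifies signed endogenous fixed points. That step uses Nerman's limit theorems [15] and the Seneta–Heyde norming of Biggins and Kyprianou [6].

Iksanov and Meiners [11] extended this approach to signed weights and random vectors, retaining (A5) in the present setting. Meiners and Mentemeier [14] treated similarity matrices under (A4a), with further conditions at $\alpha=1$. Fill and Janson [10] had earlier solved the Quicksort equation directly.

Alsmeyer and Mallein [2] found a simpler proof of the monotone classification. It applies under (A4a), and under moment conditions when $m'(\alpha)=0$. It does not treat characteristic functions, which are complex-valued and not monotone.

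### 1.3 What is new

We prove the full theorem directly, **without (A5)**. We know of no earlier proof without that assumption. Write $u(t)=1-\varphi(t^\alpha)$. There are three steps.

1. A first-moment computation controls how far the tree overshoots a level (Lemma 5).
2. This gives $|1-\phi|=O(u)$ for the characteristic function $\phi$ of any solution with $C=0$ (Proposition 6).
3. Rescalings of $1-\phi$ then have a limit point that solves a linear equation, and so equals $ct^\alpha$ (Proposition 7).

The new arguments are in the first two steps. Lemma 5 allows test functions of linear growth, which is exactly what the case $\alpha=1$ requires. The three steps treat (A4a) and (A4b) together, including the cases $\mathbb EW=\infty$ and $m'(\alpha)=0$.

Several ideas are borrowed. Product martingales and comparison with $u$ along first-passage lines come from [6, 1]. Linearisation by rescaling goes back to Durrett and Liggett [9]. The plan of proving a bound and then applying Choquet–Deny follows [2], and the reduction to $C=0$ follows [3]. Lemmas 1–4 are essentially known (see [5, 6, 1]), and we prove them in full.

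Removing (A5) covers new equations. Take $T_1=\dots=T_N=1/N$, where $N\ge2$ takes each of the values $2$ and $3$ with positive probability and $\mathbb E\log N<\infty=\mathbb E\log^2N$. Then (A5) fails. The theorem still shows that $X\overset d=(X_1+\dots+X_N)/N$ holds only for Cauchy and constant $X$.

### 1.4 Results used without proof

Besides (3) and textbook probability, we use two facts.

**(F1) Existence.** Under (A1)–(A3), with $N<\infty$ almost surely, equation (2) has a finite non-negative solution other than $0$ [12, Theorem 1.1]. If (A4a) also holds, it has one of mean one [4, 13].

**(F2) Choquet–Deny** [8]. Let $\xi$ be a real random variable not concentrated on $d\mathbb Z$ for any $d\ge0$. Every bounded continuous $G:\mathbb R\to\mathbb C$ satisfying $G(x)=\mathbb EG(x+\xi)$ for all $x$ is constant.

Below, $K$ denotes a finite deterministic constant that may change from line to line.

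## 2. Preliminaries

A superscript $(j)$ means that a quantity is computed in the subtree rooted at $j$.

**Lemma 1.** *Almost surely, $\max_{|v|=k}L(v)\to0$, where $\max\emptyset=0$.*

*Proof.* Let $Q=\limsup_k\max_{|v|=k}L(v)^\alpha$. It is at most the limit of the mean-one martingale $\sum_{|v|=k}L(v)^\alpha$, so $\mathbb EQ\le1$. We have

$$Q=\max_jT_j^\alpha Q^{(j)}\le\sum_jT_j^\alpha Q^{(j)}.$$

Both sides have the same mean, so they are almost surely equal. Hence $\mathbb P(N\ge2)\,\mathbb P(Q>0)^2=0$, and (A2) gives $Q=0$. ∎

Write $S(v)=-\log L(v)$. For $a\ge0$, define the *first-passage line*

$$\mathcal L_a=\{v:S(v)\ge a,\text{ and }S(w)<a\text{ for every strict ancestor }w\text{ of }v\}.$$

In particular, $\mathcal L_0=\{\varnothing\}$. Let $\mathcal I_a$ consist of the vertices that, together with all their ancestors, satisfy $S<a$. Both sets are almost surely finite by Lemma 1.

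Let $\mathcal G_a$ be generated by $\mathcal I_a$ and $(T(v))_{v\in\mathcal I_a}$. These $\sigma$-fields increase, and together they determine all the $L(v)$. For a finite set $I$, the event $\{\mathcal I_a=I\}$ depends only on $(T(v))_{v\in I}$. Thus, given $\mathcal G_a$, the subtrees rooted on $\mathcal L_a$ are independent copies of the whole tree.

For $C=0$, equation (1) says that the characteristic function of $X$ solves

$$f(t)=\mathbb E\prod_jf(tT_j),\qquad t\ge0.\tag{5}$$

**Lemma 2.** *Let $f:[0,\infty)\to\mathbb C$ be measurable with $|f|\le1$. Suppose that, for each $t$, the products $M_k(t)=\prod_{|v|=k}f(tL(v))$ converge in probability to some $M(t)$. Then $f_\infty=\mathbb EM$ solves (5), and*

$$\prod_{v\in\mathcal L_n}f_\infty(tL(v))=\mathbb E[M(t)\mid\mathcal G_n]\longrightarrow M(t)\quad\text{almost surely}.\tag{6}$$

*If $f$ itself solves (5), then $M_k(t)$ converges almost surely and $f_\infty=f$.*

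*Proof.* The functions $f_k=\mathbb EM_k$ converge pointwise to $f_\infty$ and satisfy $f_{k+1}(t)=\mathbb E\prod_jf_k(tT_j)$. So $f_\infty$ solves (5). On the event that all vertices of $\mathcal I_n$ have generation less than $k$,

$$\mathbb E[M_k(t)\mid\mathcal G_n]=\prod_{v\in\mathcal L_n}f_{k-|v|}(tL(v)).$$

Letting $k\to\infty$ gives the equality in (6), and martingale convergence gives the limit. If $f$ solves (5), then $M_k(t)$ is a bounded martingale with mean $f(t)$. ∎

Let $(S_k)$ be the random walk started at $0$ with step law

$$\mathbb EF(S_1)=\mathbb E\sum_jT_j^\alpha F(-\log T_j).$$

Let $H_a$ be its first position in $[a,\infty)$, and write $H=H_1$. Put $\delta=0$ if (A4a) holds, and $\delta=(\alpha-\theta)/2$ otherwise. In both cases, $\alpha-\delta>0$ and $m(\alpha-\delta)<\infty$.

**Lemma 3.** *Almost surely $\sup_kS_k=\infty$. Moreover, $\mathbb E[He^{\delta H}]<\infty$.*

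*Proof.* Let $\tau=\inf\{k:S_k\ge1\}$. Under (A4a), $0<\mathbb ES_1<\infty$. Hence $S_k\to\infty$ and $\mathbb E\tau<\infty$, and Wald's identity gives $\mathbb EH<\infty$.

Otherwise put $\gamma=\alpha-\theta$. For $0<\varepsilon\le\gamma$, we have $\mathbb Ee^{\varepsilon S_1}=m(\alpha-\varepsilon)\in(1,\infty)$. Since $(e^{\varepsilon S_1}-1)/\varepsilon\downarrow S_1$ as $\varepsilon\downarrow0$, it follows that $0\le\mathbb ES_1<\infty$. As $S_1\not\equiv0$, the walk is unbounded above.

Choose $b>0$ with $\rho:=\mathbb Ee^{\gamma(S_1\wedge b)}>1$. The bounded function $F(x)=e^{\gamma(x\wedge(1+b))}$ satisfies

$$\mathbb EF(x+S_1)-F(x)\ge(\rho-1)e^{\gamma x}\qquad(x<1).$$

Summing along the walk gives $(\rho-1)\,\mathbb E\sum_{k<\tau}e^{\gamma S_k}\le\sup F$. Therefore

$$\mathbb Ee^{\gamma H}\le\mathbb E\sum_{k<\tau}e^{\gamma S_{k+1}}=m(\theta)\,\mathbb E\sum_{k<\tau}e^{\gamma S_k}<\infty.$$

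This suffices, because $\delta<\gamma$. ∎

By induction on $k$, the paths of $S(\cdot)$ from the root to generation $k$, weighted by $L(v)^\alpha$, have the law of $(S_0,\dots,S_k)$ as their mean measure. Summing over the time of first passage gives the many-to-one formula

$$\mathbb E\sum_{v\in\mathcal L_a}L(v)^\alpha F(S(v))=\mathbb EF(H_a)\qquad(F\ge0).\tag{7}$$

Now put

$$u(t)=1-\varphi(t^\alpha),\qquad D(x)=e^{\alpha x}u(e^{-x}),\qquad U_n=\sum_{v\in\mathcal L_n}u(L(v)).$$

The function $u$ is increasing, $u(0+)=0$, and $1-u$ solves (5). Since $1-\varphi$ is concave, the positive function $D$ is non-decreasing.

**Lemma 4.**

*(a) As $x\to\infty$, $D(x+y)/D(x)\to1$ locally uniformly in $y$. Equivalently, $u(rs)/u(r)\to s^\alpha$ as $r\downarrow0$, locally uniformly in $s>0$. For every $\varepsilon>0$, and also for $\varepsilon=\delta$,*

$$D(x+y)\le K_\varepsilon e^{\varepsilon y}D(x)\qquad(x,y\ge0).\tag{8}$$

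*(b) The limit $W$ in the theorem exists and has Laplace transform $\varphi$. Almost surely, $U_n\to W$ and $W=\sum_jT_j^\alpha W^{(j)}$.*

*Proof.* (a) By (7), $V=\sum_{v\in\mathcal L_1}L(v)^\alpha$ has mean one. Let $a=e^{-\alpha x}D(x+1)=e^\alpha u(e^{-x-1})$, which tends to $0$ as $x\to\infty$. For $v\in\mathcal L_1$, monotonicity of $D$ gives $u(e^{-x}L(v))\ge aL(v)^\alpha$. Take expectations in (6) with $f=1-u$, and use $1-z\le e^{-z}$:

$$1\ge\frac{D(x)}{D(x+1)}=\frac{u(e^{-x})}{a}\ge\frac{\mathbb E(1-e^{-aV})}{a}\longrightarrow1.$$

With monotonicity, this gives the locally uniform limit. Iterating it gives (8) for $\varepsilon>0$. Under (A4a), $D(0)\le D(x)\le-\varphi'(0)<\infty$ for $x\ge0$, so (8) also holds for $\varepsilon=0$.

(b) Apply Lemma 2 to $f=1-u$, and put $W=-\log M(1)\in[0,\infty]$. For fixed $t>0$, part (a) gives $-\log f(tr)\sim t^\alpha u(r)$ as $r\downarrow0$. The weights $L(v)$ tend to zero uniformly, both along generations and along the lines $\mathcal L_n$. Hence

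$$\sum_{|v|=k}u(L(v))\to W,\qquad U_n\to W,\qquad M(t)=e^{-t^\alpha W}.$$

Thus $\mathbb Ee^{-t^\alpha W}=\varphi(t^\alpha)$, and in particular $W$ is finite. Splitting the first sum according to the ancestor in generation one, and using (a), gives $W=\sum_jT_j^\alpha W^{(j)}$. ∎

## 3. The overshoot estimate

For integers $n\ge1$ and real $b\ge1$, put

$$R_{n,b}=\sum_{v\in\mathcal L_n}u(L(v))\,\frac{S(v)}n\,\mathbf 1_{\{S(v)>n+b\}}.$$

**Lemma 5.**

*(a) For every $\eta>0$, $\sup_n\mathbb P(R_{n,b}>\eta)\to0$ as $b\to\infty$.*

*(b) Let $n\to\infty$ along a sequence. Let $f_n:[n,\infty)\to\mathbb C$ be deterministic measurable functions such that $|f_n(x)|\le Kx/n$, and $f_n(n+y)\to c$ uniformly for bounded $y\ge0$. Then*

$$\sum_{v\in\mathcal L_n}u(L(v))f_n(S(v))\longrightarrow cW\quad\text{in probability}.$$

*Proof.* (a) Let $F(x)=(x/n)\mathbf 1_{\{x>n+b\}}$, a non-decreasing function. Sort the vertices of $\mathcal L_n$ by the first of the lines $\mathcal L_1,\dots,\mathcal L_n$ that contains them. This gives

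$$R_{n,b}\le\sum_{k=1}^nZ_k,\qquad Z_k=\sum_{v\in\mathcal L_k\setminus\mathcal L_{k-1}}L(v)^\alpha D(S(v))F(S(v)).$$

Each vertex counted in $Z_k$ descends from some $w\in\mathcal L_{k-1}$ with $a:=k-S(w)\in(0,1]$. We have $0\le H_a\le H$. By (7) and (8), the expected contribution of $w$ given $\mathcal G_{k-1}$ is

$$L(w)^\alpha\,\mathbb E\big[(DF)(S(w)+H_a)\big]\le Ku(L(w))\,\mathbb E\big[e^{\delta H}F(k+H)\big],$$

where the expectations are over the walk only. Consequently,

$$\mathbb E[Z_k\mid\mathcal G_{k-1}]\le KU_{k-1}\,\mathbb E\big[e^{\delta H}F(k+H)\big].$$

The sum $\sum_{k=1}^nF(k+H)$ vanishes if $H\le b$. Otherwise its non-zero terms are those with $n-k<H-b$. There are at most $n\wedge H$ of them, and each is at most $1+H/n$. So the sum is at most $2H\mathbf 1_{\{H>b\}}$. For any $A>0$, it follows that

$$\mathbb E\Big[R_{n,b};\ \sup_kU_k\le A\Big]\le\sum_{k=1}^n\mathbb E[Z_k;\ U_{k-1}\le A]\le2KA\,\mathbb E\big[He^{\delta H};\ H>b\big].$$

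The right side does not depend on $n$, and tends to $0$ as $b\to\infty$ by Lemma 3. Also, $\sup_kU_k<\infty$ almost surely by Lemma 4. Apply Markov's inequality, let $b\to\infty$, and then let $A\to\infty$.

(b) The sum differs from $cU_n$ by at most

$$U_n\sup_{0\le y\le b}|f_n(n+y)-c|+(K+|c|)R_{n,b}.$$

Let $n\to\infty$ and then $b\to\infty$. ∎

## 4. Bounding the characteristic function

In this section and the next, $X$ solves (1) with $C=0$. Its characteristic function is $\phi$, and $\psi=1-\phi$.

**Proposition 6.** *We have $|\psi(t)|\le Ku(t)$ for all $t\ge0$.*

*Proof.* Only small $t$ matter. Let $p=\mathbb P(W>0)>0$. By Lemma 4(a), we may replace $X$ by a small positive multiple of itself. We therefore assume $\mathbb E(|X|\wedge2)\le p/4$. Then $|\psi|\le1/4$ on $[0,1]$. The principal logarithm defines $\lambda=-\log\phi$ there, and $\lambda(t)=(1+o(1))\psi(t)$ as $t\downarrow0$.

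**Step 1: a bound on the line.** Let $(X_v)$ be independent copies of $X$, independent of the tree. Given $\mathcal G_n$, the sum $Y_n=\sum_{v\in\mathcal L_n}L(v)X_v$ has characteristic function

$$\Phi_n(t)=\prod_{v\in\mathcal L_n}\phi(tL(v)).$$

By (6), $Y_n$ has the law of $X$. Moreover,

$$\sup_{0\le t\le1}|1-\Phi_n(t)|\le\mathbb E\big[|Y_n|\wedge2\mid\mathcal G_n\big].$$

Let $B_n$ be the event that this supremum is at most $1/2$. Markov's inequality gives $\mathbb P(B_n)\ge1-p/2$. On $B_n$, the functions $-\log\Phi_n(t)$ and $\sum_v\lambda(tL(v))$ are continuous logarithms of $1/\Phi_n$ on $[0,1]$. Both vanish at $0$, so they agree. Thus

$$\Big|\sum_{v\in\mathcal L_n}\lambda(tL(v))\Big|\le1\qquad\text{on }B_n,\quad0\le t\le1.\tag{9}$$

**Step 2: truncated second moments.** Let $X'$ be an independent copy of $X$, and put

$$q(t)=\mathbb E\big[(tX)^2\wedge1\big],\qquad\tilde q(t)=\mathbb E\big[t^2(X-X')^2\wedge1\big].$$

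We have $2\operatorname{Re}\lambda(t)\ge1-|\phi(t)|^2=\mathbb E[1-\cos t(X-X')]$. We also have $\int_0^1(1-\cos ty)\,dt\ge(y^2\wedge1)/7$. Integrating (9) therefore gives

$$\sum_{v\in\mathcal L_n}\tilde q(L(v))\le14\qquad\text{on }B_n.$$

By Lemmas 4(b) and 5(a), we can fix $\eta>0$ and then $b$ so that, for all large $n$,

$$\mathbb P(U_n>2\eta,\ R_{n,b}\le\eta)>p/2.$$

This event must intersect $B_n$. On it, the vertices of $\mathcal L_n$ with $S(v)\le n+b$ contribute more than $\eta$ to $U_n$. Each contributes at most $u(e^{-n})$, so there are at least $\eta/u(e^{-n})$ of them. Since $\tilde q$ is non-decreasing, we obtain the deterministic inequality

$$\tilde q(e^{-n-b})\le14\,u(e^{-n})/\eta.$$

By monotonicity and Lemma 4(a), $\tilde q=O(u)$ at zero.

We will use the following observation twice: *if $\alpha>1$ and $X$ is integrable, then $\mathbb EX=0$.* Indeed, conditioning on $T$ in (1) shows that a non-zero mean forces $m(1)=1$, contrary to (A3).

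If $\alpha>2$, then $\tilde q(t)=o(t^2)$ by (8). So $X$ is constant, hence zero, and we are done. From now on let $\alpha\le2$. Then $t^2=O(u(t))$, because $D$ is non-decreasing. Choose $a$ with $\mathbb P(|X'|\le a)>0$, and integrate

$$(tX)^2\wedge1\le2\big(t^2(X-X')^2\wedge1\big)+2(tX')^2$$

over $\{|X'|\le a\}$. This gives $q=O(u)$.

**Step 3: telescoping.** For $0\le s\le1$ and real $y$, Taylor's formula and the trivial bound give

$$|1-e^{isy}-s(1-e^{iy})|\le4(y^2\wedge1).$$

Hence $|\psi(st)-s\psi(t)|\le4q(t)\le Ku(t)$. Put

$$J(x)=e^x\psi(e^{-x}),\qquad d(x)=e^xu(e^{-x})=e^{(1-\alpha)x}D(x).$$

Then, for integers $n\ge0$,

$$|J(x)-J(n)|\le Kd(n)\qquad(n\le x\le n+1).\tag{10}$$

Since $d(n)\le Kd(x)$ for these $x$, it remains to prove $J(n)=O(d(n))$.

If $\alpha<1$, monotonicity of $D$ gives

$$|J(n)|\le|J(0)|+K\sum_{k<n}d(k)=O(d(n)).$$

If $\alpha>1$, apply (8) with $0<\varepsilon<\alpha-1$. First, $\mathbb P(|X|>x)\le q(1/x)=O(x^{-\alpha+\varepsilon})$. So $X$ is integrable and has mean zero, and $J(n)\to-i\,\mathbb EX=0$. Using (8) again,

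$$|J(n)|\le K\sum_{k\ge n}d(k)=O(d(n)).$$

**Step 4: the case $\alpha=1$.** Now $d=D$. Put

$$g(x)=\frac{J(x)}{D(x)}=\frac{\psi(e^{-x})}{u(e^{-x})},\qquad a_n=|g(n)|.$$

By (10), $a_n=O(n)$. Suppose that $(a_n)$ is unbounded. For each $k\ge1$, the supremum of $a_l/(l+k)$ over $l\ge1$ is positive and finite. Choose $n=n(k)\ge1$ attaining at least half of it. Then

$$a_l\le2a_n\,\frac{l+k}{n+k}\qquad\text{for all }l\ge1.\tag{11}$$

Letting $k\to\infty$ shows that $\liminf_ka_{n(k)}\ge a_l/2$ for every $l$. So $a_{n(k)}\to\infty$ and $n(k)\to\infty$. For the rest of the proof, $n$ runs along this sequence.

For $l\ge n$, (11) gives $a_l\le2a_nl/n$. By (10), $|g(x)|\le a_{\lfloor x\rfloor}+K$. Hence

$$|g(x)/g(n)|\le Kx/n\qquad(x\ge n).$$

For bounded $y\ge0$, (10) and Lemma 4(a) give $J(n+y)-J(n)=O(D(n))=o(|J(n)|)$. Hence $g(n+y)/g(n)\to1$ uniformly for such $y$.

Since $\lambda=(1+o(1))\psi$ at zero, Lemma 5(b) applies with $c=1$ to $f_n(x)=\lambda(e^{-x})/\big(g(n)u(e^{-x})\big)$. It yields

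$$\frac1{g(n)}\sum_{v\in\mathcal L_n}\lambda(L(v))\longrightarrow W\quad\text{in probability}.$$

On $B_n$, the left side has modulus at most $1/a_n$ by (9), and $1/a_n\to0$. Thus $\mathbb P(W=0)\ge1-p/2$, which contradicts $\mathbb P(W=0)=1-p$. So $(a_n)$ is bounded. ∎

## 5. Identifying the limit

**Proposition 7.** *There are $c\in\mathcal C_\alpha$ and a sequence $n\to\infty$ along which, for every $t\ge0$,*

$$\prod_{v\in\mathcal L_n}\phi(tL(v))\longrightarrow e^{-ct^\alpha W}\quad\text{in probability}.$$

*Proof.* Put $\varepsilon_n=u(e^{-n})$ and $h_n(s)=\psi(e^{-n}s)/\varepsilon_n$ for $s\ge0$. By Proposition 6, (8) and monotonicity of $D$,

$$|h_n(s)|\le K\,\frac{u(e^{-n}s)}{u(e^{-n})}\le K(s^{\alpha-\delta}+s^\alpha).\tag{12}$$

Apply the Cauchy–Schwarz inequality to the identity

$$\psi(s+t)-\psi(s)=\psi(t)-\mathbb E\big[(1-e^{isX})(1-e^{itX})\big],$$

using $\mathbb E|1-e^{isX}|^2=2\operatorname{Re}\psi(s)$. This gives

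$$|h_n(s+t)-h_n(s)|\le|h_n(t)|+2|h_n(s)h_n(t)|^{1/2}.$$

By (12), the $h_n$ are therefore uniformly bounded and equicontinuous on compact sets. By the Arzelà–Ascoli theorem, $h_n\to h$ locally uniformly along a subsequence, which we now fix. The first inequality in (12) and Lemma 4(a) give $|h(s)|\le Ks^\alpha$.

Equation (5) for $\phi$ reads

$$h_n(s)=\mathbb E\bigg[\frac{1-\prod_j\big(1-\varepsilon_nh_n(sT_j)\big)}{\varepsilon_n}\bigg].$$

Since $N<\infty$, the integrand converges to $\sum_jh(sT_j)$. The factors lie in the unit disc, so its modulus is at most $\sum_j|h_n(sT_j)|$. By (12) and $m(\alpha-\delta)<\infty$, dominated convergence gives

$$h(s)=\mathbb E\sum_jh(sT_j).$$

Thus the bounded continuous function $G(x)=e^{\alpha x}h(e^{-x})$ satisfies $G(x)=\mathbb EG(x+S_1)$. By (A1) and (F2), it is a constant $c$, so $h(s)=cs^\alpha$. Each $e^{-h_n}$ is the restriction of a compound Poisson characteristic function. Lévy's continuity theorem therefore gives $c\in\mathcal C_\alpha$.

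Fix $t>0$. The function $f(x)=\psi(te^{-x})/u(e^{-x})$ is bounded by Proposition 6. Uniformly for bounded $y\ge0$,

$$f(n+y)=h_n(te^{-y})\,\frac{u(e^{-n})}{u(e^{-n-y})}\longrightarrow ct^\alpha.$$

Write $z_v=\psi(tL(v))$. Lemma 5(b) gives $\sum_{v\in\mathcal L_n}z_v\to ct^\alpha W$ in probability. Finally, $|1-z_v|\le1$ and $\operatorname{Re}z_v\ge0$, so

$$\Big|\prod_{v\in\mathcal L_n}(1-z_v)-\prod_{v\in\mathcal L_n}e^{-z_v}\Big|\le\sum_{v\in\mathcal L_n}|z_v|^2\le K\varepsilon_nU_n\longrightarrow0.\qquad∎$$

## 6. Proof of the theorem

The assertions about $W$ are in Lemma 4(b).

**Every function (4) gives a solution.** Letting $k\to\infty$ in $W_{k+1}^*=C+\sum_jT_jW_k^{*(j)}$ gives $W^*=C+\sum_jT_jW^{*(j)}$. We also have $W=\sum_jT_j^\alpha W^{(j)}$. The pairs $(W^{*(j)},W^{(j)})$ are independent copies of $(W^*,W)$, independent of $(C,T)$. Conditioning on $(C,T)$ in (4) gives

$$\chi(t)=\mathbb E\Big[e^{itC}\prod_j\chi(tT_j)\Big],\tag{13}$$

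which is equation (1).

**Every solution has the form (4).** Let $X$ solve (1), with characteristic function $\chi$, and put $M_k(t)=\prod_{|v|=k}\chi(tL(v))$. By (13), $e^{itW_k^*}M_k(t)$ is a bounded martingale. So $M_k(t)$ converges in probability to some $M(t)$, and

$$\chi(t)=\mathbb E\big[e^{itW^*}M(t)\big].$$

The function $\mathbb EM_k$ is the characteristic function of $\sum_{|v|=k}L(v)X_v$, where the $X_v$ are independent copies of $X$, independent of the tree. These sums are tight, because $(W_k^*)$ is tight and adding $W_k^*$ gives the law of $X$. Hence $\phi=\mathbb EM$ is a characteristic function. By Lemma 2, it solves (5) and

$$\prod_{v\in\mathcal L_n}\phi(tL(v))\to M(t)\quad\text{almost surely}.$$

Proposition 7 now gives $M(t)=e^{-ct^\alpha W}$ with $c\in\mathcal C_\alpha$ independent of $t$. This is (4).

**Convergence of $W_k^*$.** Under (C1), the increment $W_{k+1}^*-W_k^*$ is integrable and has conditional mean $(\mathbb EC)\sum_{|v|=k}L(v)$ given the marks of the earlier generations. So $(W_k^*)$ is an $L^1$-bounded submartingale or supermartingale, and it converges almost surely. Under (C2),

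$$\mathbb E\sum_v|L(v)C(v)|^s=\frac{\mathbb E|C|^s}{1-m(s)}<\infty.$$

Since $s\le1$, the series $\sum_vL(v)C(v)$ converges absolutely almost surely. ∎

**Corollary.** *Every non-negative solution of (2) has the law of $\mu W$ for some $\mu\ge0$.*

*Proof.* The weights $T_j^\alpha$ satisfy (A1)–(A4) with index $1$, and they give the same $W$. By the theorem, every real solution of (2) has the law of $WY$, where $Y$ is independent of $W$ and is Cauchy or constant. Since $\mathbb P(W>0)>0$, non-negativity forces $Y$ to be a non-negative constant. ∎

This recovers the uniqueness result of [1] in our setting. It also shows that the family (4) does not depend on the choice of $\varphi$.
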